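# Zeno, Anti-Zeno and Subdiffusive Regimes of a Frequently Measured Driven Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all times, how a continuously driven quantum rotator responds to momentum measurements repeated at a short interval $\tau$. It is proved that the golden-rule master equation gives the survival probability with relative error $O(\tau)$, uniformly in time and at any fixed driving strength. The Zeno effect lasts until $t\sim\tau^{-3}$. For $\tau^{-3}\ll t\ll\tau^{-4}$ it is reversed: the survival probability is asymptotically $\tau/4\pi$, whatever the drive. At later times the energy grows as $t^{1/2}$, with an explicit coefficient that stays away from zero as $\tau\to0$.

PACS numbers: 05.45.Mt, 03.65.Xp

A driven system that is chaotic in the classical limit may absorb much less energy when it is treated quantum mechanically. The best known case is dynamical localization in the kicked rotator [1,2]. Since localization rests on interference, it is natural to ask what remains of it when the system is observed.

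Repeated observation can act in two opposite ways. It can hold a system in its initial state, which is the quantum Zeno effect [3,4], or it can speed up the departure, which is the anti-Zeno effect. Kofman and Kurizki [5] described both by a second-order formula, in which the decay rate is the overlap of the coupling spectrum with a form factor of width $1/\tau$.

In the kicked rotator, measurements restore diffusion [6,7]. Kim, Chough and An [8] attributed the absence of a Zeno effect there to the singular kicks. For a continuous drive they found, numerically and in short-time perturbation theory, a decay rate proportional to $\tau$, and they concluded that the Zeno effect prevails. They also saw delocalization at long times, but did not obtain its law. Later work showed that repeated measurements bring a finite system to a uniform state [9], and gave time-uniform error bounds for master equations of systems coupled to a bath [10]. These results do not cover the rotator, which has infinitely many levels and whose survival probability tends to zero, so that a relative error bound is needed.

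In this paper we prove such a bound for all times and derive the three regimes that follow from it. The first makes the conclusion of Ref. [8] rigorous and fixes its range of validity. In the second the effect of the measurements is reversed. The exponent of the third is known for a weak Markovian random drive [11], and its profile $e^{-z^4}$ was found by Poletti *et al.* for dephased interacting bosons [12]. To our knowledge the error bound, the reversal and the long-time law have not been obtained before for a measured rotator.

Let us first recall the kicked rotator, $H=p^2/2+\lambda\cos x\sum_k\delta(t-kT)$, where $x$ is an angle and $\hbar=1$. If $p$ is measured between any two kicks, $\langle p^2\rangle$ grows by exactly $\lambda^2/2$ per kick [7], and further measurements change nothing. We consider instead

$$H(t)=\frac{p^2}{2}+\lambda g(t)\cos x,\qquad v(t)\equiv\frac{\lambda}{2}g(t)=\sum_l v_l e^{i\omega_lt},\tag{1}$$

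where $\lambda\ne0$, $\omega_l=2\pi l/T$, and $g$ is any real, nonconstant, $T$-periodic $C^2$ function. This includes both continuous drives of Ref. [8], namely $g=\cos t$ and a train of Gaussian pulses. A bar will denote the average over a period. We put $m_0=\overline{v^2}$, $m_1=\overline{v'^2}$ and $K(u)=\overline{v(s)v(s+u)}$.

The rotator starts in the momentum eigenstate $|0\rangle$, and $p$ is measured projectively at times $\tau,2\tau,\dots$. If $U$ is the propagator, the distribution of the outcome at time $t$ obeys exactly

$$\rho_{t+\tau}(m)=\sum_n\rho_t(n)M_t(n,m),\qquad M_s(n,m)=|\langle m|U(s+\tau,s)|n\rangle|^2.\tag{2}$$

The matrices $M_s$ are doubly stochastic, but in general they are not symmetric. We study the survival probability $P(t)=\rho_t(0)$ and the squared momentum width $E(t)=\sum_nn^2\rho_t(n)$.

Let $\Omega_n=n+\frac12$ be the level spacing. The first-order amplitude and the golden-rule rate [5,8] for the transition between $n$ and $n+1$ are

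$$a_n(s)=\int_0^\tau v(s+u)e^{i\Omega_nu}du,\qquad c_n=\frac{\overline{|a_n|^2}}{\tau}=\tau\sum_l|v_l|^2\,\mathrm{sinc}^2\frac{(\Omega_n+\omega_l)\tau}{2}.\tag{3}$$

With $\nabla f(n)=f(n+1)-f(n)$, the corresponding master equation is

$$\dot\sigma_t=L\sigma_t,\qquad \sigma_0=\delta_0,\qquad Lf(n)=c_n\nabla f(n)-c_{n-1}\nabla f(n-1).\tag{4}$$

We also define $c=m_0\tau$ and

$$\ell(t)=1+\min\{(\tau t)^{1/2},\ \tau^{-1}+t^{1/4}\}.\tag{5}$$

The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend on $v$ and on auxiliary exponents, but never on $\tau$, $t$, $n$ or the phase $s$.

**Theorem 1.** *There is $\tau_0>0$, depending only on $v$, such that for all $\tau\le\tau_0$ and all measurement times $t$,*

$$P(t)=\sigma_t(0)\,[1+O(\tau)],\tag{6}$$

$$\sum_n\Big(1+\frac{n^2}{\ell(t)^2}\Big)|\rho_t(n)-\sigma_t(n)|=O(\tau^{1/4}),\tag{7}$$

$$P(t)\asymp\ell(t)^{-1},\qquad 1+E(t)\asymp\ell(t)^2.\tag{8}$$

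The long-time behavior is governed by the harmonic mean

$$\frac1D=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\frac1{\gamma_n},\qquad\gamma_n=\frac2\tau\,[K(0)-K(\tau)\cos\Omega_n\tau].\tag{9}$$

To evaluate it, put $S=[K(0)^2-K(\tau)^2]^{1/2}$ and $\zeta=K(\tau)/(K(0)+S)$. Averaging the Poisson series $1/\gamma_n=(\tau/2S)\sum_j\zeta^{|j|}e^{ij\Omega_n\tau}$ over $n$ gives

$$D=\frac{2S}{\tau}\,\frac{1-\xi}{1+\xi}.\tag{10}$$

Here $\xi=0$ if $\tau/2\pi$ is irrational, and $\xi=(-1)^k\zeta^q$ if $\tau/2\pi=k/q$ in lowest terms.

**Theorem 2.** *Let $\tau\le\tau_0$.*

*(i) For $t\le\tau^{-3}$,*

$$P(t)=e^{-2ct}I_0(2ct)\,[1+O(\tau+\tau^3t)],\tag{11}$$

*where $I_0$ is the modified Bessel function. If also $t\ge1/\tau$, then $E(t)=2ct\,[1+O(\tau^{1/4}+\tau^3t)]$.*

*(ii) Let $\tau\to0$ with $\tau^3t\to\infty$ and $\tau^4t\to0$. Then the total variation distance between $\rho_t$ and the uniform distribution on $|n|\le2\pi/\tau$ tends to zero, and*

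$$P(t)\sim\frac{\tau}{4\pi},\qquad E(t)\sim\frac{4\pi^2}{3\tau^2}.\tag{12}$$

*(iii) Fix $\tau$, and suppose that $g$ is a trigonometric polynomial or that $\tau/T$ is irrational. As $t\to\infty$, the law of $p/(16Dt)^{1/4}$ converges to the density $e^{-z^4}/[2\Gamma(5/4)]$, and*

$$P(t)\sim\frac{1}{\Gamma(1/4)\,(Dt)^{1/4}},\qquad E(t)\sim\frac{4\Gamma(3/4)}{\Gamma(1/4)}\sqrt{Dt}.\tag{13}$$

*In the remaining cases (13) holds up to relative errors $O(\tau)$ and $O(\tau^{1/4})$, respectively.*

For $g=\cos t$, the factor $e^{-2ct}$ in Eq. (11) is the decay law of Ref. [8], with rate $2c=\lambda^2\tau/4$. The Bessel function accounts for returns to the initial state. In this regime, measuring more often raises $P(t)$. In the regime of Eq. (12), halving $\tau$ halves $P(t)$ and quadruples $E(t)$, and it is in this sense that we speak of an anti-Zeno regime. By Eq. (8), at a given large $t$ the survival probability is smallest, of order $t^{-1/3}$, when $\tau\asymp t^{-1/3}$.

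The plateau has a simple origin. At $|p|=2\pi/\tau$ the rotator makes one full turn between measurements, so the force almost averages out. These momenta act as barriers, which leak only because $g$ changes during the turn.

The leakage does not disappear in the Zeno limit. As $\tau\to0$ we have $2S/\tau\to2\sqrt{m_0m_1}$ and $|\xi|\le\zeta^{2\pi/\tau}\to e^{-2\pi\sqrt{m_1/m_0}}<1$. Hence $D\asymp1$. For $g=\cos t$ and $\tau=T/q$, which is the protocol of Ref. [8], $D\to(\lambda^2/4)\coth\pi$.

We now prove the theorems, taking $\tau_0\le1$ as small as needed. The main point is that the error of the golden rule is small compared with the Dirichlet form of Eq. (4), and therefore does not accumulate in time. Below, $\|\cdot\|$ is the $\ell^2$ norm or the associated operator norm.

We begin with the size of the rates. Put

$$w_n=\frac{|\sin(\Omega_n\tau/2)|+\tau}{|\Omega_n|},\qquad\epsilon_n=\frac1{|\Omega_n|+1/\tau}.\tag{14}$$

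Then $\tau\epsilon_n\le w_n\lesssim\epsilon_n\le\tau$. Both sequences vary slowly: $w_m\lesssim(1+|m-n|)^2w_n$ and $\epsilon_m\le(1+|m-n|)\epsilon_n$. Integration by parts gives

$$i\Omega_na_n(s)+a_n'(s)=v(s+\tau)e^{i\Omega_n\tau}-v(s).\tag{15}$$

Since $a_n'=O(\tau)$, it follows that $|a_n|\lesssim w_n$. The same argument with $v'$ in place of $v$ gives $|a_n'|\lesssim w_n$. The mean square of the right side of Eq. (15) is

$$\tau\gamma_n=2[K(0)-K(\tau)]+4K(\tau)\sin^2(\Omega_n\tau/2)\asymp\Omega_n^2w_n^2,$$

because $2[K(0)-K(\tau)]\sim m_1\tau^2$. Using also $0\le1-\mathrm{sinc}^2y\le y^2/3$ in Eq. (3), we obtain

$$c_n=\frac{\gamma_n}{\Omega_n^2}\,[1+O(|\Omega_n|^{-1})],\qquad0\le c-c_n\lesssim\tau^3\Omega_n^2.\tag{16}$$

The first relation for large $|\Omega_n|$ and the second for bounded $|\Omega_n|$ show that, for all $n$,

$$c_n\asymp w_n^2/\tau\lesssim\min\{\epsilon_n,\ \tau^{-1}\Omega_n^{-2}\}.\tag{17}$$

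Next we analyze Eq. (4). Let $Gf(n)=c_n^{1/2}\nabla f(n)$, so that $L=-G^\dagger G$ and $\|G\|^2\lesssim\tau$. Since $c_{-1-n}=c_n$, the solution $\sigma_t$ is even. It is also nonincreasing in $|n|$. Indeed, the differences $-\nabla\sigma_t(n)$, $n\ge0$, start nonnegative and obey a linear system with nonnegative off-diagonal coefficients. The spectral theorem gives

$$\|\sigma_t\|^2=\sigma_{2t}(0),\qquad\|(-L)^{k/2}\sigma_t\|^2\lesssim t^{-k}\sigma_t(0)\quad(k=1,2,3).\tag{18}$$

Write $\langle f\rangle_t=\sum f\sigma_t$. The numbers $\pi_t(n)=-\Omega_n\nabla\sigma_t(n)$ are nonnegative. Summation by parts shows that $\sum\pi_t=1$, that $\sum\Omega_n^2\pi_t=3\langle n^2\rangle_t+\frac14$, and that

$$\frac d{dt}\langle n^2\rangle_t=2\sum_nc_n\pi_t(n),\qquad\frac d{dt}\langle n^4\rangle_t=\sum_nc_n(4\Omega_n^2+1)\pi_t(n).\tag{19}$$

Hence $\langle n^2\rangle_t\le2ct$ and $\langle n^4\rangle_t\lesssim(1+\tau t)^2$.

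Define even functions by $\Phi_0=1$ and, for $r\ge1$, by $\Phi_r(0)=0$ and

$$c_n\nabla\Phi_r(n)=\tfrac12\sum_{|m|\le n}\Phi_{r-1}(m)\qquad(n\ge0).$$

They grow polynomially and satisfy $L\Phi_r=\Phi_{r-1}$, so $\langle\Phi_r\rangle_t=t^r/r!$. In particular $\Phi_1(n)=\sum_{0\le m<|n|}\Omega_m/c_m$. With $R_n=\sum_{0\le m<n}1/c_m$, Eq. (17) yields

$$\begin{aligned}R_n&\le C_\delta\,n/\tau&&\text{for }n\le(2\pi-\delta)/\tau,\\R_n&\lesssim n^3&&\text{for }n\ge1/\tau,\\\Phi_1(n)&\gtrsim n^4&&\text{for }|n|>2\pi/\tau.\end{aligned}\tag{20}$$

The first bound holds because $c_m\ge\tau/C_\delta$ in that range. For the second, the sum of $\tau/[\sin^2(\Omega_m\tau/2)+\tau^2]$ over a window of length $2\pi/\tau$ is $O(1/\tau)$. For the third, each term $m=\lfloor2\pi j/\tau\rfloor$ contributes at least a constant times $j^3\tau^{-4}$. The third bound gives $\langle n^4\rangle_t\lesssim\tau^{-4}+t$, and therefore $\langle n^4\rangle_t\lesssim\ell(t)^4$.

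We also use the resistance inequality, a standard tool for reversible walks [13]. By Cauchy–Schwarz and Eq. (18),

$$0\le\sigma_t(0)-\sigma_t(n)\le R_n^{1/2}\|G\sigma_t\|\lesssim[R_n\sigma_t(0)/t]^{1/2}\qquad(n\ge0).\tag{21}$$

Since $\sigma_t(n)\le1/(2n+1)$, this gives $\sigma_t(0)\lesssim1/(2n+1)+R_n/t$. Take $n=\lfloor\sqrt{\tau t}\rfloor$ for $t\le\tau^{-3}$, $n=\lfloor1/\tau\rfloor$ for $\tau^{-3}\le t\le\tau^{-4}$, and $n=\lceil t^{1/4}\rceil$ afterwards. In each case $\sigma_t(0)\lesssim1/\ell(t)$. The moment bound and the monotonicity in $|n|$ give the reverse inequality. Thus

$$\sigma_t(0)\asymp1/\ell(t),\qquad1+\langle n^2\rangle_t\asymp\ell(t)^2,\qquad\langle n^4\rangle_t\lesssim\ell(t)^4,\tag{22}$$

where the lower bound on the second moment follows from $\max_n\sigma_t(n)\lesssim1/\ell(t)$.

We turn to the quantum evolution over one measurement interval. Start from $|n\rangle$ at time $s$ and write

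$$\psi(x,s+u)=(2\pi)^{-1/2}e^{inx-in^2u/2}\varphi(x-nu,u).$$

Then $M_s(n,n+j)$ is the squared modulus of the $j$th Fourier coefficient of $\varphi(\cdot,\tau)$, and

$$i\varphi_u=-\tfrac12\varphi_{yy}+V\varphi,\qquad V=2v(s+u)\cos(y+nu),\qquad\varphi(y,0)=1.$$

For times up to $1$, the propagator of this equation is bounded in every Sobolev space $H^r$, uniformly in $n$ and $s$. This is because the free evolution is isometric and multiplication by $V$ is uniformly bounded. Let $\theta=\theta_+e^{iy}+\theta_-e^{-iy}$, with

$$\theta_\pm(u)=-e^{-iu/2}\int_0^uv(s+u')e^{i(1/2\pm n)u'}du'.$$

Then $\theta_u=\frac i2\theta_{yy}-V$, and $|\theta_\pm(u)|\lesssim\epsilon_n$ for $u\le\tau$. Moreover $|\theta_+(\tau)|=|a_n(s)|$ and $|\theta_-(\tau)|=|a_{n-1}(s)|$. Direct substitution gives

$$\big(i\partial_u+\tfrac12\partial_y^2-V\big)e^{i\theta}=-\tfrac12\theta_y^2e^{i\theta}.$$

By Duhamel's formula, in every $H^r$,

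$$\varphi(\tau)=e^{i\theta(\tau)}+O(\tau\epsilon_n^2)=1+i\theta(\tau)+O(w_n\epsilon_n).$$

For a matrix $Z$, put $|Z|_{n,r}=\sum_m(1+|m-n|)^r|Z(n,m)|$. Let $L_s$ be the operator (4) with $c_n$ replaced by $|a_n(s)|^2$. Taking Fourier coefficients, and recovering the diagonal from the row sums, we find for every $r$

$$|M_s-1-L_s|_{n,r}\lesssim w_n^2\epsilon_n,\qquad|M_s-1|_{n,r}\lesssim w_n^2.\tag{23}$$

Let $b=\lceil T/\tau\rceil$ and $t_0=b\tau$. We call a product $Q=M_sM_{s+\tau}\cdots M_{s+(b'-1)\tau}$ with $b'\le b$ a block, and a full block if $b'=b$. Expand $Q$ in the factors $M-1$. By the slow variation of $w_n$, a term with $h\ge2$ such factors has $|\cdot|_{n,r}\lesssim w_n^4(C\tau^2)^{h-2}$. There are at most $b^h$ of them, so all these terms together contribute $O(b^2w_n^4)=O(c_n^2)$. By Eqs. (17) and (23),

$$Q=1-G^\dagger\hat CG+Z,\qquad|Z|_{n,r}\lesssim\epsilon_nc_n,\tag{24}$$

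where $\hat C$ is diagonal with bounded entries $c_n^{-1}\sum_{i<b'}|a_n(s+i\tau)|^2$. The function $|a_n|^2$ and its derivative are $O(w_n^2)$. For a full block, comparing the Riemann sum with its integral therefore gives $\hat C=t_0-\Theta$, with $\Theta$ diagonal and $\|\Theta\|\lesssim\tau$.

The remainder $Z$ can also be written between two gradients. Its row and column sums vanish, since $Q$ is doubly stochastic. Hence the net flux

$$\sum_{n>l\ge m}Z(n,m)-\sum_{n\le l<m}Z(n,m)$$

does not depend on $l$. It tends to zero as $l\to\infty$, so it vanishes. Put $X(k,l)=-\sum_{n>k,\,m\le l}Z(n,m)$, so that $Z=\nabla^\dagger X\nabla$. For $k<l$, the vanishing of the flux and of the row sums gives the alternative form $X(k,l)=-\sum_{n\le k,\,m>l}Z(n,m)$. Using the first form for $k\ge l$ and the second for $k<l$, only entries with $|n-m|>|k-l|$ occur. Equation (24) and slow variation now give, for every $r$,

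$$Z=G^\dagger BG,\qquad|B(k,l)|=\frac{|X(k,l)|}{\sqrt{c_kc_l}}\lesssim\frac{\min(\epsilon_k,\epsilon_l)}{(1+|k-l|)^r}.\tag{25}$$

By Schur's test, $\|Bf\|+\|B^\dagger f\|\lesssim\|\epsilon f\|\le\tau\|f\|$. It follows that every block satisfies $Q-1=G^\dagger O(1)G=O(\tau)$. Expanding the exponential, we find for a full block

$$(Q-e^{t_0L})f=G^\dagger\big[(\Theta+B)Gf+O(\|GLf\|)\big],\qquad Q-e^{t_0L}=G^\dagger O(\tau)G.\tag{26}$$

The same holds for $Q^\dagger$, with $B^\dagger$ in place of $B$.

These errors do not accumulate. Let $Q_j$ be any sequence of full blocks or their transposes, and let $y_0=0$ and $y_{j+1}=Q_jy_j+G^\dagger f_j$. We claim that

$$(J+1)^{3/4}\|y_J\|^2\lesssim\sum_{j<J}(j+1)^{3/4}\|f_j\|^2.\tag{27}$$

The argument is a discrete form of weighted maximal regularity [14]. Put $A=-t_0L$, whose spectrum lies in $[0,1]$. By Eq. (26) and the polar decomposition of $G$,

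$$y_{j+1}=e^{-A}y_j+A^{1/2}F_j,\qquad\|F_j\|\lesssim\|f_j\|+\tau\|A^{1/2}y_j\|.$$

In a spectral representation where $A$ is multiplication by $\mu$, we have $y_j=\sum_{i<j}e^{-(j-1-i)\mu}\mu^{1/2}F_i$. Splitting the following sum at $i=(j-1)/2$ shows that, uniformly in $\mu$,

$$\sum_{i<j}\mu e^{-(j-1-i)\mu}(i+1)^{-3/4}\lesssim(j+1)^{-3/4}.$$

Cauchy–Schwarz then gives $(j+1)^{3/4}|y_j|^2\lesssim\sum_{i<j}e^{-(j-1-i)\mu}(i+1)^{3/4}|F_i|^2$. We use this once at $j=J$, and once multiplied by $\mu$ and summed over $j$. After integration over the spectrum,

$$(J+1)^{3/4}\|y_J\|^2+\sum_{j\le J}(j+1)^{3/4}\|A^{1/2}y_j\|^2\lesssim\sum_{j<J}(j+1)^{3/4}\|F_j\|^2.$$

For small $\tau$, the part of the right side containing $A^{1/2}y_j$ is absorbed on the left. This proves Eq. (27).

Now take $y_j=\rho_{jt_0}-\sigma_{jt_0}$, and put $\ell_j=\ell(jt_0)$ and $s_j=[(j+1)\ell_j]^{-1/2}$. By Eqs. (18), (22) and (26), the forcing satisfies $\|f_j\|\lesssim\tau\|G\sigma_{jt_0}\|\lesssim\tau s_j$. Since $\ell_J/\ell_j\lesssim[(J+1)/(j+1)]^{1/2}$ for $j\le J$,

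$$\sum_{j<J}(j+1)^{3/4}s_j^2\lesssim(J+1)^{3/4}/\ell_J.\tag{28}$$

Hence $\|y_J\|\lesssim\tau\ell_J^{-1/2}$. A final incomplete block is $1+O(\tau)$, as is $e^{uL}$ for $u\le2t_0$. So at every measurement time

$$\eta(t)\equiv\ell(t)^{1/2}\|\rho_t-\sigma_t\|\lesssim\tau.\tag{29}$$

To obtain the survival probability, divide the measurements into $J$ full blocks at the beginning, $J$ full blocks at the end, and fewer than $2b$ steps in the middle. Then $P(t)=\langle\rho_{Jt_0},Q'\tilde\rho\rangle$. Here $Q'=1+O(\tau)$ is the middle product, and $\tilde\rho$ is the product of the last $J$ blocks applied to $\delta_0$. The same argument gives $\|\tilde\rho-\sigma_{Jt_0}\|\lesssim\tau\ell_J^{-1/2}$. Thus both $P(t)$ and $\sigma_t(0)$ equal $\|\sigma_{Jt_0}\|^2+O(\tau/\ell(t))$, which proves Eq. (6).

For Eq. (7) we must control the tails of $\rho_t$. Let $W(n)=(1+|n|)^{2r}$ and $N_r(t)=\sum W\rho_t^2$. Consider a full block acting on $\rho=\rho_t$. Each column of $Q$ is a probability vector, and $Q(m,m)Q(m+1,m)\gtrsim c_m$. Bounding the variance of $\rho$ under that vector from below, we get, for some constant $\kappa>0$,

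$$\rho_{t+t_0}(m)^2\le\sum_nQ(n,m)\rho(n)^2-\kappa c_m|\nabla\rho(m)|^2.$$

By Eqs. (24) and (25),

$$|\langle\rho^2,(Q-1)W\rangle|\lesssim\sum_nc_n|\nabla\rho(n)|\,[\rho(n)+\rho(n+1)]\,(1+|n|)^{2r-1}.$$

We multiply the first inequality by $W(m)$, sum over $m$, and absorb the gradient by Young's inequality. With Eq. (17) this gives

$$N_r(t+t_0)-N_r(t)\lesssim\sum_nc_n(1+|n|)^{2r-2}\rho(n)^2\lesssim\min\{\tau N_{r-1}(t),\ \tau^{-1}N_{r-2}(t)\}.$$

An incomplete block increases $N_r$ by at most a constant factor, by Jensen's inequality and $QW\lesssim W$. We have $N_0\lesssim1/\ell$ from Eq. (29), and $\sum_{j<J}1/\ell_j\lesssim J/\ell_J$. Induction therefore yields, for even $r$,

$$N_r(t)\lesssim\ell^{-1}\min\{(1+\tau t)^r,\ (1+t/\tau)^{r/2}\}\lesssim\ell^{-1}(\tau^{-1/4}\ell)^{2r}.$$

Split the sum in Eq. (7) at $|n|=\Lambda\ell$, with $\Lambda\ge1$. Use Eq. (29) inside, $N_{20}$ for the tail of $\rho_t$, and the fourth moment for the tail of $\sigma_t$. Cauchy–Schwarz and Chebyshev give

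$$\sum_n(1+n^2/\ell^2)|\rho_t-\sigma_t|\lesssim\Lambda^{5/2}\eta(t)+\tau^{-5}\Lambda^{-35/2}+\Lambda^{-2}.\tag{30}$$

The choice $\Lambda=\tau^{-3/10}$ proves Eq. (7). Equation (8) follows from Eq. (22), and Theorem 1 is proved.

By Theorem 1, parts (i) and (ii) of Theorem 2 need only be checked for $\sigma_t$. For (i), Eqs. (16) and (19) give $\langle n^2\rangle_t=2ct[1+O(\tau^2+\tau^3t)]$. Let $\sigma^0_t$ be the walk with constant rate $c$, for which $\sigma^0_t(0)=e^{-2ct}I_0(2ct)\asymp(1+ct)^{-1/2}$. One integration by parts in its Fourier representation gives

$$|\Omega_n\nabla\sigma_u^0(n)|\lesssim\int_{-\pi}^{\pi}\Big|\frac{d}{dk}\Big(\sin\frac k2\;e^{-4cu\sin^2(k/2)}\Big)\Big|\,dk\lesssim(1+cu)^{-1/2}.$$

By Duhamel's formula, Eq. (16) and $\sum\pi_u=1$,

$$|\sigma_t(0)-\sigma_t^0(0)|=\Big|\int_0^t\sum_n(c-c_n)\nabla\sigma_u(n)\nabla\sigma^0_{t-u}(n)\,du\Big|\lesssim\tau^3t\,(1+ct)^{-1/2}.$$

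This proves (i).

For (ii), we use $\langle\Phi_1\rangle_t=t$ and Eq. (20). The region $|n|>2\pi/\tau$ has probability $O(\tau^4t)=o(1)$, and it contributes $O(\tau^2t)=o(\tau^{-2})$ to the second moment. For $|n|\le(2\pi-\delta)/\tau$, Eqs. (20)–(22) give

$$\sigma_t(0)-\sigma_t(n)\le C_\delta'\,\tau(\tau^3t)^{-1/2}=o(\tau).$$

The remaining sites carry probability $O(\delta)$, because $\sigma_t\lesssim\tau$. Normalization, followed by $\delta\to0$, proves (ii).

For (iii), fix $\tau$. Equations (9) and (16) give, by induction on $r$ and summation by parts,

$$\Phi_r(n)\sim\frac{n^{4r}}{D^r\prod_{j=1}^r4j(4j-3)}\qquad(|n|\to\infty).$$

Since $\langle\Phi_r\rangle_t=t^r/r!$, it follows that

$$\langle n^{4r}\rangle_t\sim(16Dt)^r\,\Gamma(r+\tfrac14)/\Gamma(\tfrac14).$$

These are the moments of a Gamma law, which they determine. As $\sigma_t$ is even, we obtain the stated limit density and second moment. For $|n|\le\delta t^{1/4}$ and large $t$, Eq. (21) gives $\sigma_t(0)-\sigma_t(n)\lesssim\delta^{3/2}t^{-1/4}$. Averaging over these $n$ and letting $\delta\to0$ gives the asymptotics of $\sigma_t(0)$. Together with Theorem 1, this proves the last sentence of (iii).

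It remains to show that, under the hypothesis of (iii), the errors vanish as $t\to\infty$ at fixed $\tau$. Put $u_j=G\sigma_{jt_0}$, so that $\|u_j\|\lesssim s_j$. By Eq. (18), both $\|u_{j+1}-u_j\|$ and $\|GL\sigma_{jt_0}\|$ are $o(s_j)$. For fixed $n\ge0$, the identity $2c_n\nabla\sigma_t(n)=\sum_{|m|\le n}L\sigma_t(m)$ and Eq. (18) show that $u_j(n)=o(s_j)$. The same holds for $n<0$ by symmetry. Since $\epsilon_n$ and $c_n$ tend to zero as $|n|\to\infty$,

$$\|\epsilon u_j\|+\Big(\sum_nc_nu_j(n)^2\Big)^{1/2}=o(s_j).\tag{31}$$

By Eq. (26), the forcing in the recursion for $y_j$ is therefore $f_j=\Theta_ju_j+o(s_j)$.

The average of $\Theta_j$ over any $h$ consecutive blocks has norm at most $\vartheta_h$, where $\vartheta_h\to0$ as $h\to\infty$. For irrational $\tau/T$ this follows from equidistribution, because the functions $|a_n|^2/w_n^2$ are uniformly bounded and uniformly Lipschitz. For a trigonometric polynomial of degree $d$ it follows by summing geometric series, if we take $\tau_0<T/2d$.

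Fix $h$ and divide the indices into consecutive groups of length $h$. Let $\bar f_j$ be the mean of $\Theta_iu_i$ over the group containing $j$, and put $\chi_j=\sum_{i<j}(\Theta_iu_i-\bar f_i)$. Then $\|\bar f_j\|\lesssim[\vartheta_h+o(1)]s_j$. Only the current group contributes to $\chi_j$, so Eq. (31) gives $\|G^\dagger\chi_j\|=o(s_j)$.

Since $Q_j-1=G^\dagger O(1)G$, the vector $y_j-G^\dagger\chi_j$ obeys the same recursion as $y_j$, with forcing $\bar f_j+o(s_j)$. We apply Eqs. (27) and (28), noting that $J^{3/4}/\ell_J\to\infty$. This gives $\limsup_J\ell_J^{1/2}\|y_J\|\lesssim\vartheta_h$, and $h$ is arbitrary.

An incomplete block adds only $O(\|y_J\|+\|u_J\|)$, so $\eta(t)\to0$. The estimates are uniform in the phases of the blocks, and thus apply also to $\tilde\rho$. It follows that $P(t)/\sigma_t(0)\to1$. Finally, letting $t\to\infty$ and then $\Lambda\to\infty$ in Eq. (30) transfers the limit law and the second moment to $\rho_t$. This completes the proof of Theorem 2.

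In summary, we have shown that the golden-rule master equation describes the frequently measured rotator at all times, with a controlled relative error. For a continuous drive the Zeno effect holds, but only up to $t\sim\tau^{-3}$. It is followed by a plateau on which more frequent measurements lower the survival probability, and then by subdiffusion at a rate that frequent measurements cannot suppress. The proofs concern a potential with a single spatial harmonic and the initial state $|0\rangle$, and we have not estimated the threshold $\tau_0$ numerically.

---

[1] G. Casati, B. V. Chirikov, F. M. Izrailev, and J. Ford, in *Stochastic Behavior in Classical and Quantum Hamiltonian Systems*, Lecture Notes in Physics 93 (Springer, 1979), p. 334.

[2] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[3] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

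[4] W. M. Itano, D. J. Heinzen, J. J. Bollinger, and D. J. Wineland, Phys. Rev. A **41**, 2295 (1990).

[5] A. G. Kofman and G. Kurizki, Nature **405**, 546 (2000).

[6] B. Kaulakys and V. Gontis, Phys. Rev. A **56**, 1131 (1997).

[7] P. Facchi, S. Pascazio, and A. Scardicchio, Phys. Rev. Lett. **83**, 61 (1999).

[8] S. W. Kim, Y.-T. Chough, and K. An, Phys. Rev. A **63**, 052104 (2001).

[9] J. Yi, P. Talkner, and G.-L. Ingold, Phys. Rev. A **84**, 032121 (2011).

[10] T. Ikeuchi and T. Mori, arXiv:2604.21366, and references therein.

[11] M. B. Erdoğan, R. Killip, and W. Schlag, Commun. Math. Phys. **240**, 1 (2003).

[12] D. Poletti, J.-S. Bernier, A. Georges, and C. Kollath, Phys. Rev. Lett. **109**, 045302 (2012).

[13] T. Kumagai, *Random Walks on Disordered Media and their Scaling Limits*, Lecture Notes in Mathematics 2101 (Springer, 2014).

[14] J. Prüss and G. Simonett, Arch. Math. **82**, 415 (2004).
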